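\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}[thm]
\newtheorem{mainthm}{Theorem}
\renewcommand\themainthm{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{qq}{Question}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\newcommand\zfc{\textsf{\textup{ZFC}}}
\newcommand\gch{\textsf{\textup{GCH}}}
\newcommand\s{\subseteq}
\newcommand\br{\blacktriangleright}
\renewcommand\restriction{\mathbin\upharpoonright}

\title[Ladder systems over nonreflecting sets]{Diamond on ladder systems over nonreflecting stationary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
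Diamonds on ladder systems can be lifted from a small cardinal to a large one along a square sequence, but the lift lives on a reflecting stationary set.
Zhang asked whether reflection can be avoided at $\aleph_{\omega+1}$ when $\aleph_\omega$ is a strong limit.
We prove that, for any regular uncountable $\kappa$, it is consistent that $\gch$ holds below $\kappa$, $2^\kappa$ is large, and every $\kappa^+$-free system of fewer than $2^\kappa$ short ladders has the uniformization property.
In this model, no nonreflecting stationary subset of a regular cardinal strictly between $\kappa$ and $2^\kappa$ carries a ladder diamond.
So Zhang's question has a consistent negative answer at the successor of an inaccessible, and also at $\aleph_{\omega+1}$ if ``strong limit'' is replaced by $\gch$ below any fixed $\aleph_n$.
The original question has an affirmative answer whenever $\aleph_{\omega+1}\in\pcf\{2^{\aleph_n}\mid n<\omega\}$.
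\end{abstract}
\maketitle

\section{Introduction}

A \emph{ladder system} over a set $S$ of limit ordinals is a sequence $\vec L=\langle A_\delta\mid\delta\in S\rangle$ in which $A_\delta\s\delta$ is cofinal.
We call it \emph{$\mu$-bounded} if no $A_\delta$ has order-type above $\mu$.
Suppose that $S$ is stationary in a regular uncountable cardinal $\lambda$.
Following Carvalho, Inamdar and Rinot \cite{CIR}, we write $\diamondsuit(\vec L,\theta)$ if there are functions $f_\delta:A_\delta\to\theta$ such that
$\{\delta\in S\mid f\restriction A_\delta=f_\delta\}$ is stationary for every $f:\lambda\to\theta$.
The case $\theta=2$ is the weakest one of interest.

Such \emph{ladder diamonds} are valuable because they survive the failure of $\gch$.
Shelah \cite{Sh775} obtained them in $\zfc$ at cardinals of the form $\cf(2^\chi)$, and his recent preprint \cite{Sh1268} announces versions for all cofinalities at such cardinals.
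In \cite{CIR}, they are used to produce a $\zfc$ ladder system whose space is not countably metacompact.

To reach other cardinals one steps up, copying a guessing sequence from a smaller cardinal into the clubs of a square sequence.
The stationary set obtained in this way reflects.
But almost free groups, and spaces whose small subspaces are metrizable, are built over nonreflecting sets.
This leads to the following problem.

\begin{qq}[Zhang, {\cite[Question~2.17]{CIR}}]
Assume $\square_{\aleph_\omega}$ and that $\aleph_\omega$ is a strong limit.
Must there be a $\mu<\aleph_\omega$ and a nonreflecting stationary subset of $E^{\aleph_{\omega+1}}_\mu$ carrying a $\mu$-bounded $\vec L$ with $\diamondsuit(\vec L,\mu)$?
\end{qq}

Our main result is that reflection is a true obstruction, at arbitrarily large cardinals.

\begin{mainthm}\label{thma}
Assume $\gch$. Let $\kappa$ be regular and uncountable, and let $\Lambda$ be the successor of a regular cardinal greater than $\kappa$.
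There is a cofinality-preserving forcing extension, with no new sequences of ordinals of length less than $\kappa$, in which $2^\kappa=\Lambda$ and the following holds.

If $\lambda$ is regular, $\kappa<\lambda<2^\kappa$, and a stationary $S\s\lambda$ reflects at no ordinal of cofinality at most $\kappa$,
then $\diamondsuit(\vec L,2)$ fails for every ladder system $\vec L$ over $S$.
\end{mainthm}

Nothing is assumed here about the order-types of the ladders.
The interval is optimal.
Every diamond sequence on $\kappa$ from the ground model survives (Lemma~\ref{keep}), and at $2^\kappa$ the following theorem applies.

\begin{fact}[Shelah, \cite{Sh922}]\label{sh922}
If $\chi$ is uncountable and $2^\chi=\chi^+$, then $\diamondsuit(S)$ holds for every stationary $S\s\{\delta<\chi^+\mid\cf(\delta)\ne\cf(\chi)\}$.
\end{fact}

Theorem~\ref{thma} gives negative answers to two close relatives of Zhang's question.

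\begin{mainthm}\label{thmb}
Each of the following is consistent, the first relative to an inaccessible cardinal.
\begin{enumerate}
\item $\kappa$ is inaccessible, $\square_\kappa$ holds, and $\lambda=\kappa^+$ has no nonreflecting stationary subset carrying a ladder diamond.
\item For a prescribed positive integer $n$, $\gch$ holds below $\kappa=\aleph_n$, $\square_{\aleph_\omega}$ holds, and $\lambda=\aleph_{\omega+1}$ has no nonreflecting stationary subset carrying a ladder diamond.
\end{enumerate}
In both models, for every infinite regular $\mu<\kappa$, the full set $E^\lambda_\mu$ carries a $\mu$-bounded $\vec L$ with $\diamondsuit(\vec L,\kappa)$.
\end{mainthm}

Thus, a positive answer at $\aleph_{\omega+1}$ cannot come from stepping up a single diamond along a square sequence.
Using infinitely many cardinals below $\aleph_\omega$ at once does help.

\begin{mainthm}\label{thmc}
Suppose that $\aleph_\omega$ is a strong limit and $\aleph_{\omega+1}\in\pcf\{2^{\aleph_n}\mid n<\omega\}$.
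For all $\mu,\theta<\aleph_\omega$ with $\mu$ uncountable, every stationary subset of $E^{\aleph_{\omega+1}}_\mu$ carries a $\mu$-bounded $\vec L$ with $\diamondsuit(\vec L,\theta)$.

In particular, Zhang's question has an affirmative answer if, for some $k<\omega$, $2^{\aleph_n}=\aleph_{n+k}$ for all large $n$, whatever the value of $2^{\aleph_\omega}$.
\end{mainthm}

The results above do not settle Zhang's question in full.
What remains open is the case that $2^{\aleph_\omega}>\aleph_{\omega+1}$ and the pcf hypothesis of Theorem~\ref{thmc} fails.
Nor do we solve Shelah's problem on guessing elementary substructures \cite[Remark~2.3]{CIR}.

Our last result concerns the ladder system spaces $X_{\vec L}$ of \cite{CIR}.
It locates exactly, in one model, the first cardinal above $\aleph_1$ at which a space with no small nonmetrizable subspace can fail to be countably metacompact.

\begin{mainthm}\label{thmd}
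It is consistent with $\diamondsuit$ and with $2^{\aleph_1}$ arbitrarily large that the following hold.
Call an $\omega$-bounded $\vec L$ \emph{tame} if all subspaces of $X_{\vec L}$ of size at most $\aleph_1$ are metrizable.
\begin{enumerate}
\item If $\vec L$ is tame and lives on a stationary subset of a regular $\lambda<2^{\aleph_1}$, then $X_{\vec L}$ is normal and countably metacompact.
\item There is a tame $\vec L$ over a stationary subset of $2^{\aleph_1}$ for which $X_{\vec L}$ is not countably metacompact.
\end{enumerate}
\end{mainthm}

Behind Theorems \ref{thma}, \ref{thmb} and \ref{thmd} is a uniformization theorem, Theorem~\ref{unif} below.
Forcing with small partial uniformizations goes back to Shelah, who used it for a stationary and co-stationary subset of $\omega_1$ \cite{Sh64}.
He later obtained uniformization together with $\gch$ on a suitable set of points of the critical cofinality \cite{Sh186}; see \cite{Rinot} for a survey.
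Those iterations work with a stationary set chosen in advance, whose complement provides the limit stages at which conditions have lower bounds.
We have to treat all nonreflecting sets, including new ones, and in the presence of square they cover every ordinal of small cofinality.
So no common complement is available, and the iterands are in general not even countably closed.

Instead, we show that the trace of the iteration on each sufficiently closed model of size $\kappa$ has a dense subset that is closed under short unions.
The shape of the induction is modelled on the argument of Harrington and Shelah \cite{HS} for stationary reflection:
preservation of stationary sets by a quotient is used to pull a club down to a smaller model, where it supports the next step.

\subsection{Organisation of this paper}
Section~\ref{sec2} relates nonreflection to freeness and records the stepping-up lemma.
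Section~\ref{sec3} contains the forcing and the proofs of Theorems \ref{thma} and \ref{thmb}.
Theorem~\ref{thmc} is proved in Section~\ref{sec4}, which may be read on its own.
Theorem~\ref{thmd} is proved in Section~\ref{sec5}.

\subsection{Notation and conventions}
We write $E^\lambda_\mu$ for $\{\delta<\lambda\mid\cf(\delta)=\mu\}$, and $\acc(C)$ for the set of nonzero $\alpha\in C$ with $\sup(C\cap\alpha)=\alpha$.
A set $S$ \emph{reflects at} $\beta$ if $\cf(\beta)>\omega$ and $S\cap\beta$ is stationary in $\beta$.
A subset of $\lambda$ is \emph{nonreflecting} if it reflects at no $\beta<\lambda$.
End segments of ladders are always nonempty.
A poset is \emph{${<}\kappa$-closed} if its decreasing sequences of length less than $\kappa$ have lower bounds.
We use the standard facts that such a poset preserves stationary subsets of a regular $\kappa$, and preserves $\diamondsuit(T)$-sequences for $T\s\kappa$.

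\section{Free ladder systems}\label{sec2}

\begin{defn}
A ladder system $\langle A_\delta\mid\delta\in S\rangle$ is \emph{$\kappa^+$-free} if, for every $s\s S$ of size at most $\kappa$,
the ladders $A_\delta$ for $\delta\in s$ have pairwise disjoint end segments.
\end{defn}

The two lemmas of this section are folklore.

\begin{lemma}\label{free}
Suppose that $\kappa$ is regular and uncountable, and that $S$ reflects at no ordinal of cofinality at most $\kappa$.
Let $\langle A_\delta\mid\delta\in S\rangle$ be a ladder system, and let $S':=\{\delta\in S\mid\cf(\delta)<\kappa\}$.
Then there are cofinal sets $A'_\delta\s A_\delta$ of order-type $\cf(\delta)$ such that $\langle A'_\delta\mid\delta\in S'\rangle$ is $\kappa^+$-free.
If the given system is $\omega$-bounded, we may take $A'_\delta=A_\delta$.
\end{lemma}
\begin{proof}
For $\delta\in S'$ of countable cofinality, let $A'_\delta$ be a cofinal subset of $A_\delta$ of order-type $\omega$.
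For any other $\delta\in S'$, fix a club in $\delta$ that avoids $S$.
Then choose a cofinal $A'_\delta\s A_\delta$ of order-type $\cf(\delta)$ with a point of this club between any two of its elements.
In either case, $A'_\delta\cap\delta'$ is bounded in $\delta'$ for all $\delta'\in S\cap\delta$.

Fix $s\s S'$ of size at most $\kappa$.
We show by induction on $\beta$ that for every $\gamma<\beta$ there are pairwise disjoint end segments $B_\delta\s A'_\delta\setminus(\gamma+1)$, for $\delta\in s\cap(\gamma,\beta]$.

We first deal with $s\cap(\gamma,\beta)$.
If this set is empty or has supremum below $\beta$, use the induction hypothesis.
Otherwise, $\cf(\beta)\le\kappa$.
So there is an increasing continuous sequence $\langle\beta_i\mid i<\cf(\beta)\rangle$ cofinal in $\beta$, with $\beta_0=\gamma$ and $\beta_i\notin S$ for nonzero limit $i$.
Each element of $s\cap(\gamma,\beta)$ lies in some $(\beta_i,\beta_{i+1}]$, and we apply the induction hypothesis to each of these intervals.

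Finally, if $\beta\in s$, shrink each $B_\delta$ so that it misses $A'_\beta$, and let $B_\beta:=A'_\beta\setminus(\gamma+1)$.
\end{proof}

\begin{lemma}\label{stepup}
Suppose that $\mu<\kappa\le\chi$ are infinite cardinals, $\mu$ and $\kappa$ are regular, and $\square_\chi$ and $\diamondsuit(E^\kappa_\mu)$ hold.
Then $E^{\chi^+}_\mu$ carries a $\mu$-bounded $\vec L$ with $\diamondsuit(\vec L,\kappa)$.
\end{lemma}
\begin{proof}
Let $\langle C_\rho\mid\rho\in\acc(\chi^+)\rangle$ witness $\square_\chi$, and let $\pi_\rho$ enumerate $C_\rho$ increasingly.
Find $\xi\le\chi$ such that $R:=\{\rho\in E^{\chi^+}_\kappa\mid\otp(C_\rho)=\xi\}$ is stationary, and fix an increasing, continuous and cofinal $e:\kappa\to\xi$.
Let $\langle d_i:i\to\kappa\mid i\in E^\kappa_\mu\rangle$ be a diamond sequence for functions, and fix cofinal sets $a_i\s i$ of order-type $\mu$.
If $\otp(C_\delta)=e(i)$ with $i\in E^\kappa_\mu$, put
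$$A_\delta:=\{\pi_\delta(e(j))\mid j\in a_i\}\quad\text{and}\quad f_\delta(\pi_\delta(e(j))):=d_i(j).$$
At the other points of $E^{\chi^+}_\mu$, choose $A_\delta$ of order-type $\mu$ and $f_\delta$ arbitrarily.

Given $f:\chi^+\to\kappa$ and a club $D$, pick $\rho\in R\cap\acc(D)$.
There is $i\in E^\kappa_\mu$ such that $\delta:=\pi_\rho(e(i))$ is in $D$ and $d_i=(f\circ\pi_\rho\circ e)\restriction i$.
Since $C_\delta=C_\rho\cap\delta$, we get $f\restriction A_\delta=f_\delta$.
\end{proof}

\section{Uniformizing free ladder systems}\label{sec3}

In this section, the ground model $V$ satisfies $\gch$, and $\kappa,\Lambda$ are as in Theorem~\ref{thma}.
We shall use that $\kappa^{<\kappa}=\kappa$, $\Lambda^{<\Lambda}=\Lambda$, and $|\beta|^\kappa<\Lambda$ for every $\beta<\Lambda$.

\subsection{The iteration}

\begin{defn}
A \emph{task} is a sequence $t=\langle (A_\delta,c_\delta)\mid\delta\in S\rangle$ such that:
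\begin{itemize}
\item $S$ is a bounded, possibly empty, set of limit ordinals in $\Lambda$;
\item $\langle A_\delta\mid\delta\in S\rangle$ is a $\kappa^+$-free ladder system, with $\otp(A_\delta)=\cf(\delta)<\kappa$;
\item each $c_\delta$ is a function from $A_\delta$ to $\kappa$.
\end{itemize}
A partial function \emph{obeys} $t$ at $\delta$ if it extends the restriction of $c_\delta$ to some end segment of $A_\delta$.
Let $Q(t)$ consist of the partial functions $q$ from $\Lambda$ to $\kappa$, of size less than $\kappa$,
that obey $t$ at every $\delta\in S$ for which $A_\delta\cap\dom(q)$ is cofinal in $\delta$.
\end{defn}

Note that $Q(t)$ contains all finite partial functions.
Also, if $q,q'\in Q(t)$ and $q\cup q'$ is a function, then $q\cup q'\in Q(t)$.

Let $\mathbb C$ be the set of partial functions from $\Lambda\times\Lambda$ to $\kappa$ of size less than $\kappa$.
For $p\in\mathbb C$, let $p(\eta)$ be the function $\gamma\mapsto p(\eta,\gamma)$, and let $p\restriction\eta$ be the restriction of $p$ to $\eta\times\Lambda$.
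By recursion, we define posets $\mathbb P_\xi\s\mathbb C$ for $\xi\le\Lambda$, ordered by reverse inclusion, and $\mathbb P_\xi$-names $\dot t_\xi$ for tasks, for $\xi<\Lambda$.

A function $p\in\mathbb C$ is in $\mathbb P_\xi$ iff $\dom(p)\s\xi\times\Lambda$ and, for every $\eta<\xi$,
$$p\restriction\eta\in\mathbb P_\eta\quad\text{and}\quad p\restriction\eta\Vdash_{\mathbb P_\eta}p(\eta)\in Q(\dot t_\eta).$$

To choose the names, fix a coding of tasks by bounded subsets of $\Lambda$.
Fix also a list $\langle\tau_\xi\mid\xi<\Lambda\rangle$ in which every subset of $\Lambda\times\mathbb C$ of size less than $\Lambda$ occurs cofinally often.
If $\tau_\xi\s\Lambda\times\mathbb P_\xi$, we regard $\tau_\xi$ as a name for a subset of $\Lambda$.
We then let $\dot t_\xi$ name the task coded by this subset if there is one, and the empty task otherwise.
For any other $\xi$, $\dot t_\xi$ names the empty task.

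\begin{lemma}\label{basic}
Let $\xi\le\Lambda$.
\begin{enumerate}
\item Every finite $p\in\mathbb C$ with $\dom(p)\s\xi\times\Lambda$ is in $\mathbb P_\xi$.
\item If $p,q\in\mathbb P_\xi$ and $p\cup q$ is a function, then $p\cup q\in\mathbb P_\xi$.
\item For $\eta<\xi$, $\mathbb P_\eta$ is a complete suborder of $\mathbb P_\xi$.
\item $\mathbb P_\xi$ has the $\kappa^+$-cc.
\end{enumerate}
\end{lemma}
\begin{proof}
Clauses (1) and (2) follow by induction on $\xi$ from the corresponding properties of $Q(t)$.
By (2), conditions are compatible iff they are compatible as functions.
So any extension of $p\restriction\eta$ in $\mathbb P_\eta$ is compatible with $p$, which gives (3).
Clause (4) follows from (2) and the $\Delta$-system lemma, since $\kappa^{<\kappa}=\kappa$.
\end{proof}

Fix a large regular $\Theta$.
Call $M\prec H_\Theta$ \emph{suitable} if $|M|=\kappa$, ${}^{<\kappa}M\s M$, and $M$ contains $\kappa$, $\Lambda$ and the whole iteration.
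Every subset of $H_\Theta$ of size $\kappa$ is contained in a suitable model.
A suitable $M$ includes $\kappa$, so every element of $M$ of size at most $\kappa$ is a subset of $M$.
This applies to conditions and to antichains.

\begin{lemma}\label{complete}
If $M$ is suitable and $\xi\in M\cap(\Lambda+1)$, then $\mathbb P_\xi\cap M$ is a complete suborder of $\mathbb P_\xi$.
\end{lemma}
\begin{proof}
Compatibility is the same in the two posets.
Let $p\in\mathbb P_\xi$.
Then $p\cap M\in M$, so by elementarity there is $r\in\mathbb P_\xi\cap M$ with $r\supseteq p\cap M$.
Every extension of $r$ in $\mathbb P_\xi\cap M$ is a subset of $M$, and hence is compatible with $p$ as a function.
\end{proof}

We shall prove the following statement for all $\xi\le\Lambda$.
\begin{itemize}
\item[$(\dagger)_\xi$] For every suitable $M$ with $\xi\in M$, the poset $\mathbb P_\xi\cap M$ has a dense subset that is closed under unions of $\s$-increasing sequences of length less than $\kappa$.
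\end{itemize}

\begin{lemma}\label{pres}
Assume $(\dagger)_\xi$, and let $G\s\mathbb P_\xi$ be generic.
\begin{enumerate}
\item $V[G]$ has no new sequences of ordinals of length less than $\kappa$, and has the same cofinalities as $V$.
\item If $M$ is suitable and $\xi\in M$, then every stationary subset of $\kappa$ in $V[G\cap M]$ is stationary in $V[G]$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the $\kappa^+$-cc, any function from $\kappa$ to the ordinals in $V[G]$ is determined by $\kappa$ many antichains of size at most $\kappa$.
So it lies in $V[G\cap M']$ for some suitable $M'$ with $\xi\in M'$, and we may require $M'$ to include any prescribed suitable $M$.
As $\mathbb P_\xi\cap M'$ has a dense ${<}\kappa$-closed subset, this and the chain condition give (1).

For (2), it suffices to show that stationarity is preserved from $V[G\cap M]$ to $V[G\cap M']$, for suitable $M'\supseteq M$.
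By Lemmas \ref{basic} and \ref{complete}, the second model is an extension of the first by the quotient
$$\mathbb R:=\{p\in\mathbb P_\xi\cap M'\mid p\cup\textstyle\bigcup(G\cap M)\text{ is a function}\}.$$
Let $D\s\mathbb P_\xi\cap M'$ witness $(\dagger)_\xi$.
Then $D\cap\mathbb R$ is dense in $\mathbb R$.
Consider, in $V[G\cap M]$, a $\s$-increasing sequence from $D\cap\mathbb R$ of length less than $\kappa$.
By (1) it lies in $V$, so its union is in $D$.
The union is also compatible with the function $\bigcup(G\cap M)$, so it is in $\mathbb R$.
Thus $\mathbb R$ has a dense ${<}\kappa$-closed subset, and it preserves stationary subsets of $\kappa$.
\end{proof}

\subsection{Flat conditions}

\begin{lemma}\label{main}
$(\dagger)_\xi$ holds for every $\xi\le\Lambda$.
\end{lemma}
\begin{proof}
We argue by induction on $\xi$, the case $\xi=0$ being trivial.
Let $\xi>0$, and let $M$ be suitable with $\xi\in M$.
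Fix a strictly increasing, continuous chain $\langle N_\alpha\mid\alpha<\kappa\rangle$ of sets of size less than $\kappa$, with $0\in N_0$ and with union $M\cap\Lambda$.

Say that $\alpha<\kappa$ is \emph{good} for a task $\langle(A_\delta,c_\delta)\mid\delta\in S\rangle$ if:
\begin{itemize}
\item[(i)] whenever $\delta\in S$ and $A_\delta\cap N_\alpha$ is cofinal in $\delta$, we have $\delta\in N_\alpha$;
\item[(ii)] whenever $\delta\in S\cap N_\alpha$, we have $A_\delta\s N_\alpha$.
\end{itemize}

\begin{claim}\label{club}
For every $\eta\in M\cap\xi$ there is a $(\mathbb P_\eta\cap M)$-name $\dot C_\eta$ for a club in $\kappa$ such that $\mathbb P_\eta$ forces all elements of $\dot C_\eta$ to be good for $\dot t_\eta$.
\end{claim}
\begin{proof}
Let $G\s\mathbb P_\eta$ be generic, and let $\langle(A_\delta,c_\delta)\mid\delta\in S\rangle$ be the value of $\dot t_\eta$.
By $(\dagger)_\eta$, each $A_\delta$ and each $c_\delta$ is in $V$.
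For $\delta\in M\cap\Lambda$, the model $M$ contains a maximal antichain of conditions deciding whether $\delta\in S$ and, if so, deciding $(A_\delta,c_\delta)$.
This antichain and the values decided by it are in $M$.
Hence $\langle(A_\delta,c_\delta)\mid\delta\in S\cap M\rangle$ has a $(\mathbb P_\eta\cap M)$-name, and $A_\delta\s M$ for $\delta\in S\cap M$.

If $A_\delta\cap N_\alpha$ is cofinal in $\delta$, then $\delta$ is the supremum of a ground model subset of $M$ of size less than $\kappa$, so $\delta\in M$.
Consequently, the set $T$ of $\alpha<\kappa$ that are not good has a $(\mathbb P_\eta\cap M)$-name.

In $V[G]$, use $\kappa^+$-freeness to choose pairwise disjoint end segments $B_\delta\s A_\delta$, for $\delta\in S\cap M$.
For club many $\alpha$, the set $N_\alpha$ satisfies (ii) and contains every $\delta\in S\cap M$ for which it meets $B_\delta$.
All such $\alpha$ are good.
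So $T$ is nonstationary in $V[G]$.
By Lemma~\ref{pres}(2), it is already nonstationary in $V[G\cap M]$.
As $G$ was arbitrary, the required name exists.
\end{proof}

For $\zeta\in M\cap(\xi+1)$ and $\alpha<\kappa$, call $p\in\mathbb P_\zeta\cap M$ \emph{$(\zeta,\alpha)$-flat} if
$$\dom(p)=(N_\alpha\cap\zeta)\times N_\alpha\quad\text{and}\quad p\restriction\eta\Vdash\alpha\in\dot C_\eta\text{ for all }\eta\in N_\alpha\cap\zeta.$$

\begin{claim}\label{limit}
Let $\sigma<\kappa$ be a nonzero limit ordinal.
Suppose that $p_i$ is $(\zeta_i,\alpha_i)$-flat for $i<\sigma$, and that the sequences of $p_i$'s, $\zeta_i$'s and $\alpha_i$'s are weakly increasing, the first under inclusion.
Then $q:=\bigcup_{i<\sigma}p_i$ is $(\zeta,\alpha)$-flat, where $\zeta:=\sup_i\zeta_i$ and $\alpha:=\sup_i\alpha_i$.
\end{claim}
\begin{proof}
The closure of $M$ gives $q,\zeta\in M$, and the continuity of the chain gives $\dom(q)=(N_\alpha\cap\zeta)\times N_\alpha$.
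We verify the requirements on the coordinates $\eta<\zeta$ by induction, so assume that $q\restriction\eta\in\mathbb P_\eta$.
If $\eta\notin N_\alpha$, then $q(\eta)$ is empty and there is nothing to check.

Suppose that $\eta\in N_\alpha$.
For all large $i$, we have $\eta\in N_{\alpha_i}\cap\zeta_i$, so $q\restriction\eta$ forces $\alpha_i\in\dot C_\eta$.
Hence it forces $\alpha\in\dot C_\eta$.
Work in an extension by $\mathbb P_\eta$ below $q\restriction\eta$, and let $\delta$ be an index of the task for which $A_\delta\cap N_\alpha$ is cofinal in $\delta$.
By (i) at $\alpha$, we have $\delta\in N_\alpha$, so $\delta\in N_{\alpha_i}$ for all large $i$.
By (ii) at such an $\alpha_i$, we have $A_\delta\s N_{\alpha_i}=\dom(p_i(\eta))$.
Therefore $p_i(\eta)$ obeys the task at $\delta$, and so does $q(\eta)$.
Thus $q\restriction\eta\Vdash q(\eta)\in Q(\dot t_\eta)$.
\end{proof}

\begin{claim}\label{dense}
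Let $\zeta\in M\cap(\xi+1)$, $p\in\mathbb P_\zeta\cap M$ and $\alpha^*<\kappa$.
Then $p$ has a $(\zeta,\alpha)$-flat extension for some $\alpha\ge\alpha^*$.
\end{claim}
\begin{proof}
By induction on $\zeta$. For $\zeta=0$, the empty condition is $(0,\alpha)$-flat for every $\alpha$.

$\br$ Suppose that $\zeta=\eta+1$.
Increasing $\alpha^*$, assume that $\{\eta\}\cup\dom(p(\eta))\s N_{\alpha^*}$.
We build an increasing sequence of $(\eta,\alpha_n)$-flat conditions $r_n\supseteq p\restriction\eta$, with $\alpha^*\le\alpha_0<\alpha_1<\cdots$.
Given $r_n$, extend it in $\mathbb P_\eta\cap M$ so as to decide an element of $\dot C_\eta$ above $\alpha_n$, and to decide the restriction of $\dot t_\eta$ to the indices in $N_{\alpha_n}$.
This is possible by $(\dagger)_\eta$, as fewer than $\kappa$ maximal antichains are involved.
Then use the induction hypothesis to extend further to $r_{n+1}$, with $\alpha_{n+1}$ above the decided element.

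Let $r:=\bigcup_nr_n$ and $\alpha:=\sup_n\alpha_n$.
By Claim~\ref{limit}, $r$ is $(\eta,\alpha)$-flat.
It forces $\alpha\in\dot C_\eta$, and it decides the restriction of $\dot t_\eta$ to $N_\alpha$ to be some $\langle(A_\delta,c_\delta)\mid\delta\in s\rangle\in V$.
By (ii), these ladders are subsets of $N_\alpha$.
They have pairwise disjoint end segments $B_\delta$ in an extension by $\mathbb P_\eta$, and hence also in $V$, since $|s|<\kappa$.

Let $s'$ be the set of $\delta\in s$ for which $A_\delta\cap\dom(p(\eta))$ is bounded in $\delta$.
For $\delta\in s'$, shrink $B_\delta$ so that it misses $\dom(p(\eta))$.
Choose a function $u:N_\alpha\to\kappa$ extending $p(\eta)$ and all of the functions $c_\delta\restriction B_\delta$, for $\delta\in s'$.
Then $u$ obeys the task at each $\delta\in s'$ by construction, and at each $\delta\in s\setminus s'$ because $p(\eta)$ does.
By (i), $r$ forces that no other index has to be considered, so $r\Vdash u\in Q(\dot t_\eta)$.
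The function $q$ given by $q\restriction\eta=r$ and $q(\eta)=u$ is as required.

$\br$ Suppose that $\zeta$ is a limit ordinal of cofinality $\sigma<\kappa$.
Fix in $M$ an increasing continuous sequence $\langle\zeta_i\mid i<\sigma\rangle$ cofinal in $\zeta$.
We build an increasing sequence of $(\zeta_i,\alpha_i)$-flat conditions $p_i\supseteq p\restriction\zeta_i$, with the $\alpha_i\ge\alpha^*$ weakly increasing.
The induction hypothesis gives $p_0$.
By Lemma~\ref{basic}(2), $p_i\cup(p\restriction\zeta_{i+1})$ is a condition, and we apply the induction hypothesis to it to get $p_{i+1}$.
At limit stages, and at the end, take unions and use Claim~\ref{limit}.

$\br$ Suppose that $\cf(\zeta)\ge\kappa$.
Every subset of $M\cap\zeta$ of size less than $\kappa$ is strictly bounded by an element of $M\cap\zeta$.
So $p\in\mathbb P_{\zeta_0}$ for some $\zeta_0\in M\cap\zeta$.
By the induction hypothesis, we can build an increasing sequence of $(\zeta_n,\alpha_n)$-flat conditions $p_n\supseteq p$,
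with the $\zeta_n\in M\cap\zeta$ and the $\alpha_n\ge\alpha^*$ increasing, such that $N_{\alpha_n}\cap\zeta\s\zeta_{n+1}$.
Let $\zeta':=\sup_n\zeta_n$ and $\alpha:=\sup_n\alpha_n$.
By Claim~\ref{limit}, $\bigcup_np_n$ is $(\zeta',\alpha)$-flat.
As $N_\alpha\cap\zeta=N_\alpha\cap\zeta'$, it is also $(\zeta,\alpha)$-flat.
\end{proof}

Let $D$ be the set of conditions that are $(\xi,\alpha)$-flat for some $\alpha$.
It is dense in $\mathbb P_\xi\cap M$ by Claim~\ref{dense}.
Since $0\in N_0\cap\xi$ and the chain is strictly increasing, an element of $D$ determines its $\alpha$, and inclusion of conditions does not decrease $\alpha$.
So $D$ is closed under the required unions, by Claim~\ref{limit}.
\end{proof}

\subsection{The model}
Let $G\s\mathbb P_\Lambda$ be generic, and write $G_\xi:=G\cap\mathbb P_\xi$.
By Lemmas \ref{pres} and \ref{main}, cofinalities are preserved and no sequences of ordinals of length less than $\kappa$ are added.
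By Lemma~\ref{basic}, any condition may be extended by one new point with any value.
It follows that $\bigcup G$ is a function from $\Lambda\times\Lambda$ to $\kappa$.
Let $g_\xi:\Lambda\to\kappa$ be its $\xi^{\text{th}}$ section.
By density, the functions $g_\xi\restriction\kappa$ are pairwise distinct.
Counting nice names, we conclude that $2^\chi=\Lambda$ in $V[G]$ whenever $\kappa\le\chi<\Lambda$.
By the $\kappa^+$-cc, every bounded subset of $\Lambda$ in $V[G]$ has a name of size less than $\Lambda$, and so lies in some $V[G_\xi]$.

\begin{lemma}\label{keep}
For every $T\s\kappa$ in $V$, every $\diamondsuit(T)$-sequence of $V$ remains one in $V[G]$.
\end{lemma}
\begin{proof}
A subset of $\kappa$ and a club in $\kappa$ lie together in $V[G\cap M]$, for some suitable $M$.
By $(\dagger)_\Lambda$, this is an extension of $V$ by a ${<}\kappa$-closed poset.
\end{proof}

\begin{thm}\label{unif}
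In $V[G]$, for every task $t=\langle(A_\delta,c_\delta)\mid\delta\in S\rangle$ there are cofinally many $\xi<\Lambda$ such that $g_\xi$ obeys $t$ at every $\delta\in S$.
\end{thm}
\begin{proof}
Fix $\beta<\Lambda$ with $S\s\beta$.
In $V$, fewer than $\Lambda$ subsets $x$ of $\beta$ have size at most $\kappa$.
For each of them, choose in $V[G]$ pairwise disjoint end segments of the ladders indexed by $S\cap x$.
The task and all of these choices lie in some $V[G_\eta]$.
By the $\kappa^+$-cc, every subset of $S$ of size at most $\kappa$ is covered by such an $x$.
So $t$ is a task in $V[G_\xi]$ for all $\xi\ge\eta$.
By our choice of the list of names, $t$ is the value of $\dot t_\xi$ for cofinally many $\xi$.

Fix such a $\xi$, and let $\delta\in S$.
The set $A_\delta$ is in $V$ and has size less than $\kappa$.
By Lemma~\ref{pres}(1), the intersection of fewer than $\kappa$ dense open subsets of $\mathbb P_\Lambda$ is met by $G$,
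so some $p\in G$ satisfies $\{\xi\}\times A_\delta\s\dom(p)$.
(Here we use that the iteration is ${<}\kappa$-distributive in the order-theoretic sense, which is immediate from $(\dagger)_\Lambda$ applied to a suitable model containing $p$ and the dense sets.)
As $p\restriction\xi\in G_\xi$, we have $p(\xi)\in Q(t)$.
Hence $p(\xi)$, and with it $g_\xi$, obeys $t$ at $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thma}]
Work in $V[G]$.
Let $\lambda$ and $S$ be as in the statement, let $\langle A_\delta\mid\delta\in S\rangle$ be a ladder system, and let $f_\delta:A_\delta\to2$ for $\delta\in S$.
We find $f:\lambda\to2$ such that $f\restriction A_\delta\ne f_\delta$ for all $\delta\in S$.

Take $S'$ and $\langle A'_\delta\mid\delta\in S'\rangle$ from Lemma~\ref{free}, and define $c_\delta:A'_\delta\to2$ by $c_\delta(\gamma):=1-f_\delta(\gamma)$.
This defines a task.
By Theorem~\ref{unif}, there is a $\xi$ such that $g_\xi$ obeys it everywhere and $\langle f_\delta\mid\delta\in S\rangle\in V[G_\xi]$.
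Put $f(\gamma):=\min\{g_\xi(\gamma),1\}$.

For $\delta\in S'$, the functions $f$ and $f_\delta$ disagree on an end segment of $A'_\delta$.
For $\delta\in S\setminus S'$, we have $|A_\delta|\ge\kappa$, and we argue by density over $V[G_\xi]$.
Given $p\in\mathbb P_\Lambda$ with $p\restriction\xi\in G_\xi$, pick $\gamma\in A_\delta\setminus\dom(p(\xi))$ and extend $p$ by giving $(\xi,\gamma)$ the value $1-f_\delta(\gamma)$.
The result is a condition with the same restriction to $\xi$.
So $f\restriction A_\delta\ne f_\delta$ in this case as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmb}]
Force as above over $L$, with $\Lambda:=\lambda^+$.
In $L$, $\square_\chi$ holds for all infinite cardinals $\chi$, and $\diamondsuit(E^\kappa_\mu)$ holds for all infinite regular $\mu<\kappa$ \cite{Jensen}.
The square sequences persist because cardinals are preserved, and the diamond sequences persist by Lemma~\ref{keep}.
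No bounded subsets of $\kappa$ are added, so $\gch$ holds below $\kappa$, and in case (1) $\kappa$ remains inaccessible.
Now apply Theorem~\ref{thma} and Lemma~\ref{stepup}.
\end{proof}

\section{Diamonds along a scale}\label{sec4}

In this section we run Shelah's argument from \cite{Sh775}, as presented in \cite[\S2]{CIR}, at infinitely many cardinals at once.
A scale ensures that it succeeds at one of them.
The use of scales to transfer guessing principles is also Shelah's; the point here is that the stationary set may be arbitrary.
We need a standard consequence of the Engelking--Kar{\l}owicz theorem.

\begin{lemma}\label{meet}
Suppose that $\varkappa,\chi$ are infinite cardinals with $\chi^\varkappa=\chi$, and that $|K|=\varkappa$.
If $H\s{}^\chi K$ has size less than $2^\chi$, then there is a $g:\chi\to K$ that agrees somewhere with each $h\in H$.
\end{lemma}
\begin{proof}
By \cite{EK}, there are functions $\varphi_\alpha:2^\chi\to K$, for $\alpha<\chi$, such that every partial function from $2^\chi$ to $K$ of size $\varkappa$ is extended by one of them.
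Put $g_\beta(\alpha):=\varphi_\alpha(\beta)$.
For every $B\in[2^\chi]^\varkappa$ there is an $\alpha$ with $\{g_\beta(\alpha)\mid\beta\in B\}=K$.
So each $h\in H$ is everywhere different from $g_\beta$ for fewer than $\varkappa$ many $\beta$.
As $|H|\cdot\varkappa<2^\chi$, some $g_\beta$ works.
\end{proof}

\begin{thm}\label{scale}
Suppose that $\aleph_\omega$ is a strong limit, $b\s\{2^{\aleph_n}\mid n<\omega\}$ is infinite, $\lambda$ is regular,
and $\langle t_\delta\mid\delta<\lambda\rangle$ is increasing and cofinal in $\prod b$ modulo finite.
Let $\aleph_0<\mu<\aleph_\omega$ and $2\le\theta<\aleph_\omega$.
Then every stationary $S\s E^\lambda_\mu$ carries a $\mu$-bounded $\vec L$ with $\diamondsuit(\vec L,\theta)$.
\end{thm}
\begin{proof}
Note that $\lambda>\aleph_\omega$.
Let $K$ be the set of functions from an element of $[\mu]^\mu$ to $\theta$, and let $\varkappa:=|K|=\theta^\mu$.
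For $\nu\in b$, fix $\chi_\nu$ with $2^{\chi_\nu}=\nu$.
Discarding finitely many elements of $b$, we may assume that $\chi_\nu\ge2^\varkappa$ for all $\nu\in b$.
By Hausdorff's formula, $(\chi_\nu)^\varkappa=\chi_\nu$, and $|j|^\mu<\nu$ for all $j<\nu$.

Enumerate the functions from $\chi_\nu$ to $\theta$ as $\langle x^\nu_j\mid j<\nu\rangle$.
For $a\in[\mu]^\mu$ and $y:a\to\nu$, define $h^\nu_y:\chi_\nu\to K$ by
$$h^\nu_y(\alpha):=\langle x^\nu_{y(i)}(\alpha)\mid i\in a\rangle.$$
For $j<\nu$, fewer than $\nu$ of these $y$ take all their values below $j$.
By Lemma~\ref{meet}, fix $g^\nu_j:\chi_\nu\to K$ that agrees somewhere with $h^\nu_y$ for each such $y$.

For $\delta\in S$, fix an increasing sequence $\langle\gamma_{\delta,i}\mid i<\mu\rangle$ cofinal in $\delta$.
Each pair $(\nu,\alpha)$ with $\nu\in b$ and $\alpha<\chi_\nu$ determines a candidate, as follows.
At $\delta\in S$, let $u:=g^\nu_{t_\delta(\nu)}(\alpha)$, take $\{\gamma_{\delta,i}\mid i\in\dom(u)\}$ as the ladder, and guess the value $u(i)$ at $\gamma_{\delta,i}$.

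Suppose that every candidate fails.
Fix functions $F_{\nu,\alpha}:\lambda\to\theta$ and clubs $D_{\nu,\alpha}\s\lambda$ such that the candidate $(\nu,\alpha)$ guesses $F_{\nu,\alpha}$ at no point of $S\cap D_{\nu,\alpha}$.
For $\gamma<\lambda$, define $e_\gamma\in\prod b$ by
$$x^\nu_{e_\gamma(\nu)}=\langle F_{\nu,\alpha}(\gamma)\mid\alpha<\chi_\nu\rangle.$$
There are only $\aleph_\omega$ many candidates.
So we may pick $\delta\in S$ that lies in every $D_{\nu,\alpha}$ and is such that $t_\delta$ eventually dominates $e_\gamma$ for all $\gamma<\delta$.

Since $\mu$ is regular and uncountable, there is a $\nu\in b$ for which
$$a:=\{i<\mu\mid e_{\gamma_{\delta,i}}(\nu)<t_\delta(\nu)\}$$
has size $\mu$.
Let $y(i):=e_{\gamma_{\delta,i}}(\nu)$ for $i\in a$.
There is an $\alpha<\chi_\nu$ with
$$g^\nu_{t_\delta(\nu)}(\alpha)=h^\nu_y(\alpha)=\langle F_{\nu,\alpha}(\gamma_{\delta,i})\mid i\in a\rangle.$$
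Thus the candidate $(\nu,\alpha)$ guesses $F_{\nu,\alpha}$ at $\delta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmc}]
We use two basic facts of pcf theory \cite{AM}.
First, if $a\s\{\aleph_n\mid 0<n<\omega\}$ and $\aleph_{\omega+1}\in\pcf(a)$, then $\prod b$ has a scale of length $\aleph_{\omega+1}$ modulo finite, for some infinite $b\s a$.
Together with Theorem~\ref{scale}, this gives the first assertion.
Second, $\aleph_{\omega+1}\in\pcf(a)$ whenever $a$ contains all but finitely many $\aleph_n$.
So the pcf hypothesis holds if $2^{\aleph_n}=\aleph_{n+k}$ for all large $n$.
Finally, $\square_{\aleph_\omega}$ implies that every stationary subset of $\aleph_{\omega+1}$ has a nonreflecting stationary subset.
\end{proof}

\section{Ladder systems and topological spaces}\label{sec5}

Let $\vec L=\langle A_\delta\mid\delta\in S\rangle$ be a ladder system over a stationary $S\s\lambda$.
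The points of $X_{\vec L}$ are the pairs $(\gamma,0)$ for $\gamma<\lambda$, which are isolated, and the pairs $(\delta,1)$ for $\delta\in S$.
A basic neighborhood of $(\delta,1)$ is $\{(\delta,1)\}\cup(B\times\{0\})$, with $B$ an end segment of $A_\delta$.

\begin{fact}[{\cite[Fact~4.2]{CIR}}]\label{cmc}
$X_{\vec L}$ is countably metacompact iff for every $g:S\to\omega$ there is an $f:\lambda\to\omega$ such that, for each $\delta\in S$, $f$ exceeds $g(\delta)$ on an end segment of $A_\delta$.
\end{fact}

\begin{lemma}\label{tame}
An $\omega$-bounded $\vec L$ is tame iff it is $\aleph_2$-free.
\end{lemma}
\begin{proof}
Suppose that $\vec L$ is tame, and let $s\s S$ have size at most $\aleph_1$.
The subspace $(s\times\{1\})\cup(\bigcup_{\delta\in s}A_\delta\times\{0\})$ is metrizable.
So the points of its closed discrete subset $s\times\{1\}$ have pairwise disjoint neighborhoods, and these provide the end segments.
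Conversely, if $\vec L$ is $\aleph_2$-free, then every subspace of size at most $\aleph_1$ is a topological sum of convergent sequences and singletons.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmd}]
Force as in Section~\ref{sec3} over $L$, with $\kappa:=\aleph_1$ and $\Lambda=\chi^+$ for a regular $\chi>\aleph_1$.
By Lemma~\ref{keep}, $\diamondsuit$ holds in the extension.

(1) Let $\vec L$ be tame, over a stationary $S\s\lambda<\Lambda$.
By Lemma~\ref{tame} and Theorem~\ref{unif}, for every $g:S\to\omega$ there is an $f:\lambda\to\omega$ that is constant with value $g(\delta)$ on an end segment of each $A_\delta$.
(Replace any infinite values of the uniformizing function by $0$.)
Applying this to $g+1$, we see from Fact~\ref{cmc} that $X_{\vec L}$ is countably metacompact.

For normality, let $H$ and $K$ be disjoint closed sets.
Let $g(\delta):=0$ if $(\delta,1)\in H$, and $g(\delta):=1$ otherwise.
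Take $f$ as above, and put $Z_0:=f^{-1}\{0\}\times\{0\}$ and $Z_1:=(\lambda\times\{0\})\setminus Z_0$.
Then $H\cup(Z_0\setminus K)$ and $K\cup(Z_1\setminus H)$ are disjoint open sets.

(2) As $\square_\chi$ holds, there is a nonreflecting stationary $S\s E^\Lambda_\omega$.
As $2^\chi=\Lambda$, Fact~\ref{sh922} provides a diamond sequence $\langle d_\delta:\delta\to\omega\mid\delta\in S\rangle$.
If $d_\delta$ is constant on some cofinal subset of $\delta$, let $A_\delta$ be such a subset of order-type $\omega$, and let $g(\delta)$ be the constant value.
Otherwise, choose $A_\delta$ of order-type $\omega$ and $g(\delta)$ arbitrarily.
By Lemmas \ref{free} and \ref{tame}, the resulting $\vec L$ is tame.

Every $f:\Lambda\to\omega$ is constant on some cofinal set $Y$.
Pick $\delta\in S$ with $\sup(Y\cap\delta)=\delta$ and $f\restriction\delta=d_\delta$.
Then $f$ is constant on $A_\delta$ with value $g(\delta)$.
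By Fact~\ref{cmc}, $X_{\vec L}$ is not countably metacompact.
\end{proof}

\end{document}
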